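\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\km}{km}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cycles of Whitney discs and the Kervaire--Milnor invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K40, 57N35}
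\keywords{Surfaces in 4-manifolds, Whitney discs, Kervaire--Milnor invariant}

\begin{abstract}
We give a short proof of the formula of Kasprowski, Powell, Ray, and Teichner for the Kervaire--Milnor invariant of a compact surface with dual spheres in a $4$-manifold, with no orientability assumptions. Any two collections of Whitney discs fit together to form bands, and one explicit local model controls the framings.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the secondary obstruction to removing the double points of an immersed surface in a topological $4$-manifold. All immersions are locally flat.

The primary obstruction, the self-intersection number $\mu$, decides whether the double points can be paired by Whitney discs. The secondary one, the Kervaire--Milnor invariant, decides whether such discs can be placed in the complement of the surface. Given dual spheres and a good fundamental group, Freedman's disc embedding theorem shows that there is no further obstruction; see \cite[Theorem~10.5]{FQ} and \cite[Theorem~1.2]{KPRT}. The embedding problem then comes down to computing the Kervaire--Milnor invariant. Freedman--Quinn \cite{FQ} and Stong \cite{Stong} did this for discs and spheres. The computation for all compact surfaces is the main result of Kasprowski--Powell--Ray--Teichner \cite{KPRT}, and our purpose is to prove it more simply.

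\begin{convention}\label{conv}
Let $M$ be a connected topological $4$-manifold, and let $\Sigma$ be a compact surface with components $\Sigma_1,\dots,\Sigma_m$. Let $F\colon(\Sigma,\partial\Sigma)\looparrowright(M,\partial M)$ be a generic immersion, with components $f_i$. Thus $F^{-1}(\partial M)=\partial\Sigma$, and the only singularities are transverse double points in the interior. Neither manifold need be orientable, and $M$ need not be compact.
\end{convention}

A \emph{collection} for $F$ is a set $\W$ of Whitney discs such that each double point is a corner of exactly one of them. One exists precisely when $\mu(F)=0$. It is \emph{convenient} if the discs are framed and their boundary arcs are embedded and pairwise disjoint. In that case put
\[
t(F,\W):=\sum_{W\in\W}|\Int W\pitchfork F|\in\Z/2 .
\]

\begin{definition}\label{def:km}
The \emph{Kervaire--Milnor invariant} $\km(F)\in\Z/2$ is $0$ if some immersion $F'$ obtained from $F$ by finger moves has a convenient collection whose interiors miss $F'$. Otherwise it is $1$.
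\end{definition}

An \emph{algebraically dual sphere} for $f_i$ is an immersed sphere $g_i$ with equivariant intersection numbers $\lambda(f_j,g_i)=\delta_{ij}$ for all $j$. Let $\Sigma^\tw$ be the union of those $\Sigma_i$ for which $f_i$ has no algebraically dual sphere with trivial normal bundle, and let $F^\tw:=F|_{\Sigma^\tw}$. The last ingredient is the notion of a \emph{$b$-characteristic} immersion. This is a parity condition on annuli and M\"obius bands with boundary on the surface, which we recall in Definition~\ref{def:bchar}.

\begin{theorem}[{\cite[Theorem~1.6]{KPRT}}]\label{thm:main}
In the setting of Convention~\ref{conv}, assume that $\mu(F)=0$ and that every $f_i$ has an algebraically dual sphere. Let $\W^\tw$ be any convenient collection for $F^\tw$. Then
\[
\km(F)=\begin{cases}
t(F^\tw,\W^\tw)&\text{if $F^\tw$ is $b$-characteristic,}\\
0&\text{otherwise.}
\end{cases}
\]
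\end{theorem}

\subsection{The count in the absence of dual spheres}

Most of the work goes into deciding when $t$ depends on the Whitney discs. Dual spheres play no part in this, and we also obtain a new proof of the following.

\begin{theorem}[{cf.\ \cite[Theorem~1.9]{KPRT}}]\label{thm:inv}
In the setting of Convention~\ref{conv}, let $\W$ be a convenient collection for $F$.
\begin{enumerate}[(i)]
\item If $F$ is $b$-characteristic, then $t(F',\W')=t(F,\W)$ whenever $F'$ is regularly homotopic to $F$ and $\W'$ is a convenient collection for $F'$.
\item Otherwise, at most two finger moves on $F$ produce an immersion $F'$ that has a convenient collection $\W'$ with $t(F',\W')\neq t(F,\W)$.
\end{enumerate}
\end{theorem}

\subsection{Cycles of Whitney discs}

Two collections $\W$ and $\V$ are two perfect matchings of the double points, so their union consists of cycles in which the discs alternate between $\W$ and $\V$. Each cycle is an annulus or M\"obius band that has been pinched at the double points. We undo the pinching with an explicit ruled strip. The resulting bands meet $F$ in $t(F,\W)+t(F,\V)$ interior points, modulo~$2$, and the $b$-characteristic condition forces this number to be even. This compares the pairings, the choices of sheets, the arcs, and the discs all at once. The same strip, with different parameters, computes the effect of a finger move along a band, which gives the converse.

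\subsection*{Outline of the paper}

Section~\ref{sec:whitney} lists the background that we use, namely normal bundles, transversality, and the elementary moves on Whitney discs. No result of \cite{KPRT} is assumed. Section~\ref{sec:history} describes earlier work and what we take from it. Section~\ref{sec:bands} defines $b$-characteristic maps and states four lemmas, which are proved in Section~\ref{sec:proofs}. The theorems are deduced in Section~\ref{sec:theorems}. Section~\ref{sec:example} contains an example concerning the definition, which the proofs do not need.

\section{Whitney discs and intersection numbers}\label{sec:whitney}

A locally flat surface in a topological $4$-manifold has a normal bundle, unique up to isotopy. Two such surfaces can be made transverse, and every map of a surface is homotopic to a generic immersion \cite[Sections~9.3 and~9.5]{FQ}. As is customary, we therefore use smooth language inside tubular neighbourhoods. Arcs and surfaces are taken in general position, and all counts of points lie in $\Z/2$. We write $\lambda_\Sigma$ for the mod~$2$ intersection form of $\Sigma$, and $\mu_\Sigma(Z)$ for the number of crossings of a $1$-manifold $Z$ generically immersed in $\Sigma$.

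\subsection{Signs and framings}

A \emph{bigon} is a generically immersed disc $W$ in $M$ with two corners, at distinct double points of $F$, whose boundary is the image of two immersed arcs $a$ and $b$ in $\Sigma$. The arcs lie in different sheets at each corner and otherwise avoid the double points. The disc leaves $F$ in a normal direction along them, and its interior is transverse to $F$. Orienting $\Sigma$ along $a$ and $b$, and $M$ along $W$, gives each corner a sign. The bigon is a \emph{Whitney disc} if the two signs are opposite.

Choose nowhere zero normal fields $u$ of $a$ and $v$ of $b$ in $\Sigma$, and regard them as sections of the normal bundle $\nu W$. At each corner they form a basis. For a Whitney disc these two bases orient $\nu W$ in the same way, so $(u,v)$ extends to a frame of $\nu W|_{\partial W}$, the \emph{Whitney framing}. Let $e(W)$ be the Euler number of $\nu W$ relative to this frame. It is unaffected by negating $u$ or $v$, and $W$ is \emph{framed} if $e(W)=0$.

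\subsection{Intersection numbers}

An intersection point of connected based surfaces, together with a path to it from the basepoint in each sheet, determines an element of $\pm\pi_1(M)$. The numbers $\lambda$ and $\mu$ are the sums of these elements, in the quotient of $\Z[\pi_1(M)]$ by the effect of changing the paths and, for $\mu$, the order of the sheets; compare \cite[Section~1.7]{FQ}. The first is invariant under homotopy and the second under regular homotopy. We write $\mu(F)=0$ if all $\mu(f_i)$ and all $\lambda(f_i,f_j)$ with $i<j$ vanish.

Every relation in these quotients has the form $\gamma=\pm\gamma'$, so a sum vanishes exactly when its terms cancel in pairs. Two points cancel when suitable paths give them the same group element and opposite signs, that is, when a Whitney disc pairs them. Hence $\mu(F)=0$ means that $F$ has a collection. Likewise $\lambda(f_j,g_i)=\delta_{ij}$ implies that the points of $f_j\pitchfork g_i$ are paired by Whitney discs, apart from one point when $i=j$.

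\subsection{Standard moves}

We use four moves, for which see \cite[Chapter~1]{FQ} and \cite[Sections~2 and~3]{ST}.

\begin{enumerate}[(M1)]
\item A \emph{finger move} along an arc creates two double points. They are paired by a \emph{trivial} Whitney disc $U$, which is framed and embedded, with interior disjoint from the surface. The Whitney move across $U$, which inserts two parallel copies of $U$ into the surface, undoes the finger move. A \emph{regular homotopy} is a sequence of isotopies, finger moves, and their inverses.
\item \emph{Pushing} part of the boundary of a Whitney disc across a double point of $F$ adds one interior intersection with the other sheet through that point, and preserves $e$. In particular a strand that crosses a Whitney arc can be pushed off an end of that arc. If the strands nearest the end are pushed first, no new crossings appear. This move is local, and applies equally to the bands of Section~\ref{sec:bands}.
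\item A \emph{boundary twist} about either arc of $W$ changes $e(W)$ by $\pm1$ and adds one interior intersection with the sheet containing that arc. An \emph{interior twist}, or cusp, changes the Euler number of a disc or sphere by $\pm2$ and adds no intersection with $F$.
\item If a sphere $g$ meets $F$ in a single point, lying on $f_i$, then \emph{tubing} $W$ into a copy of $g$ along an arc in $f_i$ removes one point of $\Int W\pitchfork f_i$. Up to sign, this changes $e(W)$ by the normal Euler number of $g$.
\end{enumerate}

As in \cite[Section~10.8]{FQ} and \cite{Stong}, extend $t$ to all collections by
\begin{equation}\label{eq:t}
t(F,\W):=\mu_\Sigma(\partial\W)+\sum_{W\in\W}\bigl(|\Int W\pitchfork F|+e(W)\bigr)\in\Z/2,
\end{equation}
where $\partial\W$ is the union of the arcs in $\Sigma$. Pushing off crossings and boundary twisting make any collection convenient without changing this value. A finger move from $F$ to $F'$ may be assumed to miss $\W$, and then
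\begin{equation}\label{eq:finger}
t(F',\W\cup\{U\})=t(F,\W).
\end{equation}

\section{Earlier work on the secondary obstruction}\label{sec:history}

\subsection{Characteristic classes, discs, and spheres}

Kervaire and Milnor \cite{KM} deduced from Rochlin's theorem that certain characteristic homology classes contain no smoothly embedded sphere. Rochlin \cite{Rochlin} and Freedman--Kirby \cite{FK} expressed their obstruction through a quadratic form, defined using surfaces with boundary on an embedded representative. Guillou--Marin \cite{GM} treated nonorientable representatives by counting half twists of a line field, a device that we use in Definition~\ref{def:e}. Matsumoto \cite{Matsumoto} introduced the count $t$.

Freedman--Quinn \cite[Chapter~10]{FQ} applied this count to discs and spheres with dual spheres. Stong \cite{Stong} corrected their statement by finding an indeterminacy that comes from the choice of sheets and is detected by projective planes. Schneiderman--Teichner \cite{ST} refined the count using the fundamental group.

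\subsection{Arbitrary compact surfaces}

The proof of Theorem~\ref{thm:main} in \cite[Sections~5, 7, and~8]{KPRT} has four main parts. A function $\Theta$ on bands is studied as a function of their relative homology classes. The effect of a finger move along a band is computed by three framing arguments, one for each type of band. Independence of the collection is proved by first changing the pairing and then replacing the discs one at a time, after splitting an embedded disc off each. Finally a transfer move, consisting of three finger moves, redistributes intersections among the discs. Ray \cite{Ray} gives an exposition of the constructive steps in a special case.

Here the first part is not needed. The second and third are replaced by the alternating cycles and the single calculation in Lemma~\ref{lem:strip}. The transfer move is replaced by two applications of (M2).

Several ingredients are inherited. From \cite{KPRT} we take the definitions, the finger move along a band, the use of two bands with intersecting boundaries, and the observation that two Whitney discs with the same corners form a band. Lemma~\ref{lem:signs} extends their orientation check for that band, and Lemma~\ref{lem:finger} adapts their Lemma~5.19. The first and last steps in the proof of Lemma~\ref{lem:duals} are standard, and the middle step uses the boundary crossing relation of \cite[Section~3]{ST}. Thinking of Whitney discs as paths between double points, which can be concatenated, goes back to Hatcher--Quinn \cite{HQ}.

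\section{Band characteristic maps and the comparison formula}\label{sec:bands}

In this section and the next, $F$ is as in Convention~\ref{conv} and $\mu(F)=0$.

\begin{definition}
A \emph{band} for $F$ is a generically immersed annulus or M\"obius band $B$ in $M$ whose boundary is the image of generically immersed curves $\partial B$ in $\Sigma$, avoiding the double points. It leaves $F$ in a normal direction, and its interior is transverse to $F$. A band with core circle $C$ is \emph{admissible} if
\[
w_1(M)(C)+w_1(\Sigma)(\partial B)=0 .
\]
\end{definition}

The first half of the $b$-characteristic condition is
\begin{equation}\tag{B1}\label{B1}
\lambda_\Sigma(\partial B,\partial B')=0\quad\text{for all admissible bands $B$ and $B'$.}
\end{equation}
Since $w_1(\Sigma)(\partial B)=\lambda_\Sigma(\partial B,\partial B)$, it implies that every admissible band has
\begin{equation}\label{eq:w1}
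w_1(\Sigma)(\partial B)=0=w_1(M)(C).
\end{equation}

\begin{definition}\label{def:e}
Assume \eqref{B1}, and let $B$ be admissible. View $B$ as an interval bundle over $C$, and cut it along a fibre $D$ to obtain a rectangle. A generic section of $\nu B$ over this rectangle is \emph{adapted} if it is nowhere zero on the boundary, is tangent to $F$ along $\partial B$, and has equal or opposite restrictions to the two copies of $D$. Let $e(B)\in\Z/2$ be the number of zeros of an adapted section. For a convenient collection $\W$, put
\[
\Theta_\W(B):=\mu_\Sigma(\partial B)+|\partial B\pitchfork\partial\W|+|\Int B\pitchfork F|+e(B)\in\Z/2 .
\]
\end{definition}

Adapted sections exist. Indeed, choose normal fields in $\Sigma$ along the two long edges of the rectangle. Because $w_1(\Sigma)(\partial B)=0$, they match across the cut at both ends of $D$ or at neither.

To see that $e(B)$ is independent of the choices, let $L\subseteq\nu B|_{\partial B}$ be the normal line bundle of $\partial B$ in $\Sigma$. By \eqref{eq:w1} we have $w_1(\nu B)=w_1(B)$. The obstruction to extending $L$ to a line subbundle of $\nu B$ is therefore an integer
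\[
o(B)\in H^2(B,\partial B;\Z^{w_1(B)})\cong\Z,
\]
whose sign depends on an orientation of $M$ along $B$. An adapted section spans such an extension away from its zeros, and each zero contributes $\pm2$. Hence $e(B)\equiv o(B)/2 \pmod 2$.

The following comparison formula is the centre of the proof.

\begin{lemma}\label{lem:compare}
Assume \eqref{B1}, and let $\W$ and $\V$ be convenient collections for $F$. There are finitely many admissible bands $B_j$ such that $\sum_j[\partial B_j]=[\partial\W\cup\partial\V]$ in $H_1(\Sigma;\Z/2)$ and
\[
t(F,\W)+t(F,\V)=\sum_j\Theta_\W(B_j).
\]
\end{lemma}

For any admissible $B$ it follows that $\Theta_\W(B)+\Theta_\V(B)=\sum_j\lambda_\Sigma(\partial B,\partial B_j)=0$. So we may write $\Theta$ for $\Theta_\W$.

\begin{definition}\label{def:bchar}
The immersion $F$ is \emph{$b$-characteristic} if it satisfies \eqref{B1} and
\begin{equation}\tag{B2}\label{B2}
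\Theta(B)=0\quad\text{for all admissible bands $B$.}
\end{equation}
\end{definition}

\begin{remark}\label{rem:agree}
This is the condition of \cite[Definition~5.17]{KPRT}. When the components of $\partial B$ are two-sided in $\Sigma$, we can take an adapted section defined on $B$ itself, which gives their Definition~5.12 of $\Theta$. Otherwise $B$ is an annulus with two one-sided boundary curves, and we have their Definition~5.14. They regard $\Theta$ as a function on the classes of admissible bands in $H_2(M,\Sigma;\Z/2)$, evaluated on any representative, so its vanishing is \eqref{B2}. We shall never need to compare homologous bands; see also Example~\ref{ex}.
\end{remark}

The next lemma is a converse to Lemma~\ref{lem:compare}: after a finger move, each admissible band becomes a cycle of two Whitney discs.

\begin{lemma}\label{lem:realise}
Let $\W$ be a convenient collection and let $B$ be an admissible band. There is a finger move along a generic fibre of $B$, with result $F'$ and trivial disc $U$, such that the new double points have a second Whitney disc $V$ with $\partial U\cup\partial V=\partial B$ in $\Sigma$. If $F$ satisfies \eqref{B1}, then
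\[
t(F',\W\cup\{V\})=t(F,\W)+\Theta(B).
\]
\end{lemma}

\begin{lemma}\label{lem:finger}
Let $F'$ arise from $F$ by a finger move. Then $F'$ is $b$-characteristic if and only if $F$ is.
\end{lemma}

Dual spheres enter only through the last lemma.

\begin{lemma}\label{lem:duals}
Suppose that every $f_i$ has an algebraically dual sphere, and that $t(F^\tw,\W^\tw)=0$ for some convenient collection $\W^\tw$ for $F^\tw$. Then $\km(F)=0$.
\end{lemma}

\section{Proofs of the lemmas from Section~\ref{sec:bands}}\label{sec:proofs}

\subsection{The model strip}

\begin{construction}\label{con:strip}
Use coordinates $(x,y,z,w)$ on $\R^4$. Let $h$ and $\rho$ be smooth functions on an interval $[-c,c]$, with $h<0$ and $\rho=0$ near the ends. Assume that the zeros of $h$ are simple and that $\rho\neq0$ at each of them. Consider the two sheets
\[
P:=\{z=w=0\},\qquad Q_h:=\{y=0,\ w=h(x)\}.
\]
The \emph{model strip} is ruled by segments from $P$ to $Q_h$:
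\[
S(x,r):=\bigl(x,\ (1-r)\rho(x),\ r\rho(x),\ rh(x)\bigr),\qquad |x|\le c,\quad 0\le r\le1 .
\]
Since $(\rho,h)$ never vanishes, $S$ is embedded. It meets $P$ only in the edge $r=0$ and $Q_h$ only in the edge $r=1$, and it leaves both sheets in a normal direction. We also use the name for the image of $S$ under an immersion of a neighbourhood into $M$ that takes $P$ and $Q_h$ into $F$.
\end{construction}

The field $\partial_y$ is a normal field of the first edge within $P$, and $\partial_z$ is one of the second edge within $Q_h$. We interpolate linearly between them.

\begin{lemma}\label{lem:strip}
For each choice of signs, the section $\pm(1-r)\partial_y\pm r\partial_z$ of $\nu S$ has an even number of zeros. They are transverse and lie in the interior.
\end{lemma}

\begin{proof}
Since $dx(\partial_xS)=1$, the bundle $\nu S$ is the quotient of $(y,z,w)$-space by the vector $\partial_rS=(-\rho,\rho,h)$. The forms $dy+dz$ and $\rho\,dw-h\,dz$ are independent and vanish on this vector, so they trivialise $\nu S$. In this trivialisation
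\[
(1-r)\partial_y+r\partial_z=(1,\,-rh),\qquad (1-r)\partial_y-r\partial_z=(1-2r,\ rh).
\]
The first section has no zeros. The second has one transverse zero, at $r=1/2$, for each zero of $h$. The number of these is even because $h$ is negative at both ends.
\end{proof}

We will attach Whitney discs to the ends $x=\pm c$ of model strips. Call a corner of a Whitney disc \emph{standard} if, in the coordinates of a strip, it is a triangle in the plane $y=z=0$ cut off by an end of the strip, and the surface is tangent to $\partial_y$ along one of the other two sides and to $\partial_z$ along the other.

\begin{lemma}\label{lem:framing}
Assume \eqref{B1}. Let $B$ be an admissible band made of model strips alternating with rectangles $R_1,\dots,R_k$. Suppose that $R_i$ is obtained by removing two standard corners from a Whitney disc $V_i$, for $F$ or for an immersion that agrees with $F$ near $R_i$. Then $e(B)=\sum_i e(V_i)$ in $\Z/2$.
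\end{lemma}

\begin{proof}
Cut $B$ along an end $D$ of one of the strips. Choose nowhere zero normal fields $u$ and $v$ in $\Sigma$ along the two long edges. Near each strip, including on both sides of the cut, take them to be $\pm\partial_y$ and $\pm\partial_z$ in some order. Interpolate linearly between $u$ and $v$ over the strips and over both copies of $D$. By \eqref{eq:w1} the fields match across the cut at both ends of $D$ or at neither, so the two sections over $D$ are equal or opposite. Any generic extension over the $R_i$ is therefore adapted.

The strips contain an even number of its zeros, by Lemma~\ref{lem:strip}. Extend $(u,v)$ to the Whitney framing of $V_i$, constant over the two standard corners. On $\partial R_i$ our section is everywhere a convex combination of the two vectors of this frame, so it is homotopic to the first of them through nowhere zero sections. It thus has $e(V_i)$ zeros on $R_i$, modulo~$2$.
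\end{proof}

\subsection{Cycles and bands}

\begin{lemma}\label{lem:signs}
Let $X_1,\dots,X_n$ be bigons, where $X_i$ has corners $p_{i-1}$ and $p_i$, and $p_n=p_0$. Let $Z$ be the closed $1$-manifold in $\Sigma$ formed by all their arcs, and let $C$ be a loop in $M$ formed by one arc of each. Then $w_1(M)(C)+w_1(\Sigma)(Z)$ is the number of Whitney discs among the $X_i$, modulo~$2$.
\end{lemma}

\begin{proof}
Orient the two sheets at $p_0$ and give $M$ the product orientation there. The order of the sheets is immaterial, as they have even dimension. Carry all three orientations around the cycle. That of $M$ returns changed by $w_1(M)(C)$. The product orientation returns changed by $w_1(\Sigma)(Z)$, whether or not the sheets have been interchanged. The sign comparing the two changes between $p_{i-1}$ and $p_i$ exactly when $X_i$ is a Whitney disc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
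Each $W\in\W$ is framed, so it has an immersed neighbourhood modelled on the usual picture. The two sheets are $P$ and $Q_h$ with $h(x)=1-x^2$, and
\[
W=\{y=z=0,\ 0\le w\le h(x)\}.
\]
Each point of $\Int W\pitchfork F$ contributes a further sheet, on which $x$ and $w$ are constant.

Near each double point, rotate each of the two sheets within itself until the corner of $\V$ is the quadrant opposite to the corner of $\W$. This is achieved by an isotopy of $M$ preserving $F(\Sigma)$, which we apply to $\V$ alone. So $\V$ stays convenient, and neither $t(F,\V)$ nor $[\partial\W\cup\partial\V]$ changes. For some $c$ slightly larger than $1$, the corners of $\V$ next to $W$ are now the two triangles
\[
\{y=z=0,\ h(x)\le w\le0,\ 1\le|x|\le c\}.
\]
Choose a small function $\rho\geq 0$ that is positive on $[-1,1]$ and zero near $\pm c$. For every $W$, replace the union of $W$ and these two triangles by the model strip. What remains of each disc of $\V$ is a rectangle. The strips and rectangles are glued end to end, so they form bands $B_j$, one for each cycle of $\W\cup\V$. The total boundary $Z:=\bigcup_j\partial B_j$ is homotopic to $\partial\W\cup\partial\V$. Each cycle alternates between $\W$ and $\V$ and so has even length. Hence the $B_j$ are admissible, by Lemma~\ref{lem:signs}.

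We add up the terms of $\Theta_\W(B_j)$. The curves $Z$ consist of the arcs of $\V$, slightly shortened, and of push-offs of the arcs of $\W$ that are disjoint from $\partial\W$. Both collections are convenient. So $\mu_\Sigma(Z)$ and $|Z\pitchfork\partial\W|$ are both equal to the number of interior crossings between $\partial\W$ and $\partial\V$. By \eqref{B1} we have $\mu_\Sigma(Z)=\sum_j\mu_\Sigma(\partial B_j)$. The first two terms therefore cancel in the sum over $j$.

The discs of $\V$ are framed, so $e(B_j)=0$ by Lemma~\ref{lem:framing}. Finally, the interior of the strip replacing $W$ misses $P\cup Q_h$ and meets each further sheet exactly once. Thus
\[
\sum_j\Theta_\W(B_j)=\sum_j|\Int B_j\pitchfork F|=t(F,\W)+t(F,\V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realise}]
A generic fibre $D$ is an embedded arc that avoids $\W$, the self-intersections of $B$ and of $\partial B$, and $\Int B\pitchfork F$. Frame $\nu B$ near $D$ so that the first vector is tangent to $F$ at one end and the second is tangent to $F$ at the other. This gives coordinates near $D$ in which $F$ is $P\cup Q_h$ and $B$ is the model strip, with $h\equiv-1$ and $\rho\equiv0$.

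Deform $h$, away from $\pm c$, to a function $\tilde h$ with exactly two zeros, both simple. Taper the deformation of $Q_h$ off outside a neighbourhood of $z=0$. This is a finger move along $D$. In the plane $y=z=0$, the region $0\le w\le\tilde h(x)$ is the trivial disc $U$. The region $\tilde h(x)\le w\le0$ consists of two triangles, and these form a bigon $V$ together with the part of $B$ outside the strip. We have $\partial U\cup\partial V=\partial B$, and a loop around the cycle $U\cup V$ is homotopic to the core of $B$. Since $B$ is admissible and $U$ is a Whitney disc, Lemma~\ref{lem:signs} shows that $V$ is a Whitney disc.

The disc $V$ has the same boundary crossings as $B$, both with itself and with $\partial\W$, and the same interior intersections with the surface. If \eqref{B1} holds, then $e(V)=e(B)$ by Lemma~\ref{lem:framing}. The formula now follows from \eqref{eq:t}.
\end{proof}

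\begin{proof}[Proof of Lemma~\ref{lem:finger}]
Take a convenient collection $\W$ for $F$ that misses the finger move, and use $\W\cup\{U\}$ for $F'$. It suffices to turn a band for either immersion into a band for the other, preserving the homotopy classes of its boundary and core, and the value of $\Theta$ when this is defined.

After an isotopy, a band for $F$ misses a neighbourhood of the finger arc. It is then a band for $F'$ with the same data.

Given a band $B$ for $F'$, push $\partial B$ off the ends of the arcs of $U$. By (M2), each push exchanges a point of $\partial B\pitchfork\partial U$ for a point of $\Int B\pitchfork F'$, so $\Theta$ is preserved. Now recover $F$ by the Whitney move across $U$. This takes place away from $\partial B$, and it creates two interior intersections with $B$ for each point of $B\pitchfork U$. So $B$ becomes a band for $F$, again with the same data.
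\end{proof}

\subsection{Using the dual spheres}

\begin{proof}[Proof of Lemma~\ref{lem:duals}]
Choose algebraically dual spheres $g_i$, with trivial normal bundle whenever $\Sigma_i\not\subseteq\Sigma^\tw$. The remaining $g_i$ have odd normal Euler number, since otherwise interior twists would make their normal bundles trivial.

\smallskip
\emph{Step 1: finger moves.} We first use Casson's argument \cite{Casson} to arrange that $g_i$ meets $F$ in a single point, lying on $f_i$. The surplus points of $F\pitchfork g_i$ are paired by Whitney discs. Let $X$ be one of them, made framed and with embedded boundary. Remove each point of $\Int X\pitchfork F$ by a finger move of $F$, along an arc in $X$ that avoids the spheres and ends on the arc of $\partial X$ in $F$. The Whitney move of $g_i$ across the immersed disc $X$ then removes two intersections with $F$ and creates none. It preserves the normal Euler number of $g_i$. Repeat until no surplus points remain.

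Next perform a finger move between every two components of $F^\tw$, away from the spheres. Throughout this step, add to $\W^\tw$ the trivial disc of each finger move whose sheets both belong to $F^\tw$. We keep the names $F$ and $\W^\tw$, and by \eqref{eq:finger} we still have $t(F^\tw,\W^\tw)=0$.

Since $\mu(F)=0$, we can extend $\W^\tw$ to a collection $\W$ for $F$. Make it convenient by pushing and twisting only the new discs.

\smallskip
\emph{Step 2: parities.} For $W\in\W$ put
\[
\omega(W):=e(W)+|\Int W\pitchfork F^\tw|\in\Z/2 .
\]
We make every $\omega(W)$ vanish, keeping the arcs disjoint and embedded. If $W\notin\W^\tw$, then one of its arcs lies outside $\Sigma^\tw$, and a boundary twist about that arc changes $\omega(W)$.

Suppose that distinct discs $W_1,W_2\in\W^\tw$ have arcs $a_1$ and $a_2$ in the same component of $\Sigma$. Disjoint embedded arcs in the interior of a connected surface do not separate it. We can therefore drag the middle of $a_1$ up to an endpoint of $a_2$ without crossing any arc. Push $a_1$ across this endpoint, and remove the resulting crossing by pushing $a_2$ off an end of $a_1$. By (M2), each of $W_1$ and $W_2$ gains one intersection with $F^\tw$. So $\omega$ changes on exactly these two discs.

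Because of the finger moves between components in Step~1, any two discs of $\W^\tw$ are joined by a chain in which consecutive discs have arcs in a common component. Hence we can change $\omega$ on any two discs of $\W^\tw$ and on no others. The sum of $\omega$ over $\W^\tw$ is $t(F^\tw,\W^\tw)=0$, so we can make all its values zero.

\smallskip
\emph{Step 3: tubing.} Remove all interior intersections of the discs with $F$ by tubing into the $g_i$. By (M4), a tube changes the parity of $e(W)$ exactly when the point removed lies on $F^\tw$. Thus $\omega(W)$ stays zero, and at the end every $e(W)$ is even. Frame the discs by interior twists. The result is a convenient collection with interiors disjoint from the surface. The surface itself was changed only by finger moves, so the original immersion has $\km=0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:inv}}\label{sec:theorems}

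\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Suppose that $F$ is $b$-characteristic. By Lemma~\ref{lem:finger}, so is every immersion regularly homotopic to $F$. For each of these, $t$ is independent of the convenient collection by Lemma~\ref{lem:compare}. By \eqref{eq:finger}, its value is unchanged by finger moves and their inverses. This proves~(i).

For (ii) it is enough to find any collection with a different value of $t$, since it can then be made convenient. If \eqref{B1} holds and \eqref{B2} fails, Lemma~\ref{lem:realise} provides one.

If \eqref{B1} fails, take admissible bands $B_1$ and $B_2$ in general position with $\lambda_\Sigma(\partial B_1,\partial B_2)=1$. One may be a perturbed copy of the other. Perform the finger move of Lemma~\ref{lem:realise} on each, along a fibre that misses the other band. We obtain an immersion $F'$ and Whitney discs $U_i,V_i$ with $\partial U_i\cup\partial V_i=\partial B_i$. Add up \eqref{eq:t} over the four collections
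\[
\W\cup\{X_1,X_2\},\qquad X_i\in\{U_i,V_i\}.
\]
Every contribution that involves at most one of $X_1$ and $X_2$ occurs an even number of times. The crossings between $\partial X_1$ and $\partial X_2$ remain, and they add up to $|\partial B_1\pitchfork\partial B_2|=1$. So the four values are not all equal, and one of them differs from $t(F,\W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F^\tw$ is not $b$-characteristic. By Theorem~\ref{thm:inv}\,(ii), after at most two finger moves it has a convenient collection with $t=0$. The finger arcs miss the other components by general position, so these are finger moves on $F$. They affect neither the algebraically dual spheres nor $\Sigma^\tw$. Lemma~\ref{lem:duals} and Definition~\ref{def:km} give $\km(F)=0$.

Now suppose that $F^\tw$ is $b$-characteristic, which includes the case that $\Sigma^\tw$ is empty. If $t(F^\tw,\W^\tw)=0$, then $\km(F)=0$ by Lemma~\ref{lem:duals}. Conversely, if $\km(F)=0$, then finger moves take $F$ to some $F'$ that has a convenient collection with interiors disjoint from $F'$. The discs with both arcs in $\Sigma^\tw$ form a convenient collection for $F'|_{\Sigma^\tw}$ with $t=0$. This immersion is regularly homotopic to $F^\tw$, so $t(F^\tw,\W^\tw)=0$ by Theorem~\ref{thm:inv}\,(i).
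\end{proof}

\section{An example}\label{sec:example}

In \cite[Lemma~5.16]{KPRT} it is stated that $\Theta(B)$ depends only on the class of $B$ in $H_2(M,\Sigma;\Z/2)$. This can fail when $M$ and $\Sigma$ are both nonorientable.

\begin{example}\label{ex}
A standard $\RP\subseteq\R^4$ is a M\"obius band in $\R^3$, with unknotted core and one half twist, capped off by a disc in the upper half-space. The core bounds a standard disc $\Delta$ in the lower half-space. The line field $L$ along $\partial\Delta$ makes one half turn relative to a framing of $\Delta$. So the obstruction to extending it is $o(\Delta)=\pm1$, and the sign changes with the orientation of $\R^4$.

Let $M$ be the nonorientable $S^3$-bundle over $S^1$. Let $F$ consist of two standard projective planes in disjoint balls, with discs $\Delta_1$ and $\Delta_2$. As $F$ is trivial on fundamental groups and $\pi_1(M)\cong\Z$ is torsion free, every band has null-homotopic core. The boundary of an admissible band therefore represents $(0,0)$ or $(1,1)$ in $H_1(\Sigma;\Z/2)\cong(\Z/2)^2$, and \eqref{B1} holds.

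Tube $\Delta_1$ to $\Delta_2$ along an arc $\gamma$ that misses $F$. This gives an admissible annulus $B_\gamma$, with embedded boundary and with interior disjoint from $F$. Hence
\[
\Theta(B_\gamma)=e(B_\gamma)=\tfrac12\bigl(o(\Delta_1)+o(\Delta_2)\bigr) \bmod 2,
\]
where the two balls are oriented compatibly along $\gamma$. Changing $\gamma$ by an orientation-reversing loop reverses the sign of one summand, and so changes $\Theta(B_\gamma)$. But $[B_\gamma]=[\Delta_1]+[\Delta_2]$ for every $\gamma$.
\end{example}

In general, then, \eqref{B2} must be imposed on every admissible band, rather than on one band in each homology class. With the definition read in this way, Theorems~1.6 and~1.9 of \cite{KPRT} hold in all cases, as we have shown.

\end{document}
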